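# Aggregation of Recent and Historical Information for Minimax Prediction of Markov Chains

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

We determine the minimax Kullback–Leibler risk of predicting the next state of a stationary Markov chain from $n\ge2$ observations, when the chain has $k\ge3$ states and spectral gap at least $\gamma\le 1/2$. Up to universal constants, it equals
$$
\log\Big(1+\frac{k^2}{n}\Big)+\frac{k^2}{n}\log\Big(1+\frac{\min(n,1/\gamma)}{k^2}\Big).
$$
The parametric rate $k^2/n$ therefore survives exactly down to gaps of order $k^{-2}$, whereas earlier results required a gap larger than $k^{-1}$. The rate is attained by aggregating a time-domain and a state-domain predictor with a dynamic weight. The method needs neither reversibility nor knowledge of $\gamma$. The formula also confirms a conjecture of Han, Jana and Wu on large state spaces. Finally, we answer their question on nonstationary chains: for $n\ge k^4$, an arbitrary initial state multiplies the minimax risk by a factor of order $k$.

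&nbsp;

Predicting the next state of an unknown Markov chain is a basic problem of learning from dependent data. A chain on $k$ states has about $k^2$ parameters, which suggests a risk of order $k^2/n$. Han, Jana and Wu (2023) showed that the worst-case risk is larger by a logarithmic factor, and that this factor disappears if the chain mixes fast enough. How fast is enough, and what happens for slower chains, was determined only for $k=2$.

An example shows what to expect. Consider a chain that idles in one state and, about once in $n$ steps, starts an excursion of length about $1/\gamma$ among the others. For each $t\le 1/\gamma$, with probability of order $1/n$, the forecaster is $t$ steps into the first excursion ever seen. The remote past is then useless, and the loss is about $\min(1,k^2/t)$. Summing over $t$ produces a logarithm once $1/\gamma$ exceeds $k^2$. We prove that no chain with the same gap is harder to predict.

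Our method comes from the work of Fan, Fan and Lv (2007) on volatility matrices. They build one estimator from a recent time window and another from past occasions on which the state resembled the present one. The two are nearly independent, and they are combined with a weight that favors the history when the current state is a common one. In the same way, we form
$$
\hat p_{A}=\omega\,\hat p_{S}+(1-\omega)\,\hat p_{T},\tag{1}
$$
where the state-domain predictor $\hat p_S$ uses the history and the time-domain predictor $\hat p_T$ uses a recent window.

Three difficulties have to be overcome. Asymptotic independence must be replaced by a finite-sample inequality that holds for rare states. The weight cannot be computed from the stationary distribution, which is not estimable at such states. Most importantly, we must bound the total cost of all the states at which the history fails. An inequality for the Green function of the chain does this, and it is the source of the threshold $k^{-2}$.

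## 1 Model and Assumptions

Let $X_1,X_2,\dots$ be a Markov chain on $k$ states with transition matrix $M$. A predictor $\hat p$ is a probability vector computed from $X_1,\dots,X_n$, where $n\ge2$. Its risk is
$$
R(\hat p)=E\,D\big(M(X_n,\cdot)\,\|\,\hat p\big),\qquad D(p\|q)=\sum_jp(j)\log\frac{p(j)}{q(j)} .
$$
The symbols $\lesssim$, $\gtrsim$ and $\asymp$ hide universal constants.

Falahatgar, Orlitsky, Pichapati and Suresh (2016) found the minimax risk $n^{-1}\log\log n$ for stationary chains with two states. Hao, Orlitsky and Pichapati (2018) proved the lower bound $kn^{-1}\log\log n$ for $k$ states. Han, Jana and Wu (2023) obtained the rate $(k^2/n)\log(n/k^2)$ for $3\le k\lesssim\sqrt n$. For reversible chains with absolute spectral gap at least $\gamma$, they settled the case $k=2$. For general $k$ they proved the bound $O(k^2/n)$ under either of the conditions
$$
\gamma\gtrsim\Big(\frac{\log k}{k}\Big)^{1/4},\qquad\text{or}\qquad \gamma\gtrsim\frac{\log^2(n+k)}{k}\ \text{ and }\ k\gtrsim\log^6n .\tag{2}
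$$
To our knowledge these are the best results on the role of the gap. They also conjectured the rate $\log(k^2/n)$ for $k\gg\sqrt n$, and asked whether their rate extends to nonstationary chains. See Han, Jiang and Wu (2024) for hidden Markov and renewal processes.

We work under the following assumptions.

***Assumption 1.*** The chain is irreducible and starts from its stationary distribution $\pi$.

***Assumption 2.*** For some $\gamma\in[0,1/2]$ and every $f$ with $\sum_i\pi_if(i)=0$,
$$
\|(I-M)f\|\ge\gamma\|f\|,
$$
where $\|\cdot\|$ is the norm of $L^2(\pi)$.

Assumption 2 uses the spectral gap of Chatterjee (2023), which does not require reversibility. It is void when $\gamma=0$. It holds for every reversible chain with absolute spectral gap at least $\gamma$, that is, whose nontrivial eigenvalues lie in $[\gamma-1,1-\gamma]$.

Put $\tau=\min(n,1/\gamma)\ge2$ and $m=\lfloor n/2\rfloor$. We call the transitions $X_u\to X_{u+1}$ with $u\le m$ the *history*, and those with $m<u\le2m$ the *window*. Let $\mathcal H=\sigma(X_1,\dots,X_{m+1})$ and
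$$
H_i=\#\{u\le m:X_u=i\},\qquad N_i=\#\{m<u\le2m:X_u=i\}.
$$
Let $s_i$ be the number of distinct successors of $i$ in the window.

We first construct rules $\hat p_u$ that predict $X_{u+1}$ from $X_1,\dots,X_u$, for $m<u\le 2m$. The regret of such a rule at state $i$ is
$$
\Delta_i=\sum_{m<u\le2m}1\{X_u=i\}\log\frac{M(i,X_{u+1})}{\hat p_u(X_{u+1})}.\tag{3}
$$
Subscripts $T$, $S$ and $A$ indicate the rule. We also use the function
$$
\varphi(s,N)=s\log(1+N/s),\qquad \varphi(0,N)=0 .
$$
It is concave, homogeneous of degree one and nondecreasing in each argument. In particular, it is superadditive.

## 2 PREDICTION USING RECENT INFORMATION

Suppose $X_u=i$. Suppose also that the window so far contains $N$ transitions out of $i$, that $b_j$ of them go to $j$, and that they have $s$ distinct destinations. The time-domain predictor is
$$
\hat p_{T,u}(j)=\frac{b_j+(s+1)/k}{N+s+1}.\tag{4}
$$
This is a version of the smoothing rule of Witten and Bell (1991). It ignores the history, and it reserves little mass for new successors when few have been seen. Bounds of the following type are familiar in compression over sparse alphabets; see Hutter (2013).

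**Proposition 1.** *On every path of positive probability,*
$$
\Delta_{T,i}\le2k+2\varphi(s_i,N_i)\qquad\text{and}\qquad\Delta_{T,i}\le4N_i+\varphi(N_i,k).
$$

The regret is large only if a state is visited often and also has many successors. To quantify this, let $\beta=1-1/\tau$ and define
$$
g(x,i)=\sum_{t\ge0}\beta^tM^t(x,i),\qquad G_i=g(i,i),\qquad \sigma_i=\sum_j\min\{1,G_iM(i,j)\}.
$$
Visits to $i$ come in bursts. Here $G_i$ is the expected number of visits in a burst of duration about $\tau$, and $\sigma_i\in[1,k]$ measures the number of distinct successors in such a burst.

**Proposition 2.** *For every transition matrix,*
$$
\sum_i\sigma_iG_i\le2k\tau,\tag{5}
$$
*and consequently*
$$
\sum_i\varphi(\sigma_i,G_i)\le k^2+k^2\log(1+2\tau/k^2).\tag{6}
$$

***Remark 1.*** The trivial bounds $\sigma_i\le k$ and $G_i\le\tau$ give only $k^2\log(1+\tau/k)$ in (6), which corresponds to the threshold $1/k$ in (2). Inequality (5) gains a factor $k$. The reason is that most successors in a long burst must lead back to $i$, and a given state cannot lead back to many long bursts within time $\tau$.

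## 3 PREDICTION USING HISTORICAL INFORMATION

Suppose again that $X_u=i$. Let $r$ be the largest power of two not exceeding $H_i$, with $r=0$ if $H_i=0$. Among the first $r$ transitions out of $i$ in the history, let $a_j$ go to $j$. The state-domain predictor is the add-one rule
$$
\hat p_{S,u}(j)=\frac{a_j+1}{r+k}.\tag{7}
$$
Rounding to a power of two makes the random sample size easy to handle.

The next result takes the place of asymptotic independence. Whatever happened in the history, it adds at most a few bursts to the expected number of visits in the window.

**Proposition 3.** *Under Assumptions 1 and 2,*
$$
E[N_i\mid\mathcal H]\le m\pi_i+5G_i,\qquad \operatorname{var}(H_i)\le10\,m\pi_iG_i .
$$

We can now say when each predictor should be trusted. Define the event $\mathcal E_i\in\mathcal H$ by $\mathcal E_i=\{H_i\ge m\pi_i/2\}$ if $m\pi_i\ge G_i$, and $\mathcal E_i=\emptyset$ otherwise.

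**Theorem 1.** *Under Assumptions 1 and 2,*
$$
E[\Delta_{S,i}1_{\mathcal E_i}]\le48k,\qquad E[\Delta_{T,i}1_{\mathcal E_i^c}]\le2k+480\,\varphi(\sigma_i,G_i).
$$

On $\mathcal E_i$, the history predicts at the parametric cost. Off $\mathcal E_i$, the window costs no more on average than a bounded number of bursts.

## 4 DYNAMIC AGGREGATION OF THE TWO PREDICTORS

The event $\mathcal E_i$ depends on the unknown matrix $M$, so the weight in (1) has to be learned from the data.

### 4.1 The Dynamic Weight

When $X_u=i$, let
$$
L_{S,u}=\prod_{m<v<u,\;X_v=i}\hat p_{S,v}(X_{v+1}),
$$
and define $L_{T,u}$ in the same way. Empty products equal one. Set
$$
\omega_u=\frac{L_{S,u}}{L_{S,u}+L_{T,u}},\qquad \hat p_{A,u}=\omega_u\hat p_{S,u}+(1-\omega_u)\hat p_{T,u}.
$$
These are the usual Bayesian mixture weights (Cesa-Bianchi and Lugosi, 2006), kept separately for each state. Over the visits to $i$, the product of the probabilities $\hat p_{A,u}(X_{u+1})$ telescopes to the average of the two corresponding products for $S$ and $T$. Hence
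$$
\Delta_{A,i}\le1\{N_i>0\}\log2+\min(\Delta_{S,i},\Delta_{T,i}).\tag{8}
$$

### 4.2 Risk of the Aggregated Predictor

The rule $\hat p_{A,u}$ is a function of a string of length $u$. We apply it to the last $u$ observations and average:
$$
\hat p_A=\frac1m\sum_{u=m+1}^{2m}\hat p_{A,u}(\,\cdot\mid X_{n-u+1},\dots,X_n).\tag{9}
$$
Averaging over window lengths is due to Han, Jana and Wu (2023), who adapted a device of Yang and Barron (1999). The predictor (9) has no tuning parameter and takes $O(n(n+k))$ arithmetic operations. Write
$$
\rho(k,n,\gamma)=\log\Big(1+\frac{k^2}{n}\Big)+\frac{k^2}{n}\log\Big(1+\frac{\tau}{k^2}\Big).
$$

**Theorem 2.** *Under Assumptions 1 and 2, $R(\hat p_A)\lesssim\rho(k,n,\gamma)$.*

## 5 OPTIMALITY ANALYSIS

### 5.1 Stationary Chains

Let $\mathcal R(k,n,\gamma)$ be the minimax risk over all chains satisfying Assumptions 1 and 2. Let $\mathcal R_{\rm rev}(k,n,\gamma)$ be the minimax risk over the smaller class of stationary, irreducible, reversible chains with absolute spectral gap at least $\gamma$.

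**Theorem 3.** *For all $k\ge3$, $n\ge2$ and $0\le\gamma\le1/2$,*
$$
\mathcal R_{\rm rev}(k,n,\gamma)\asymp\mathcal R(k,n,\gamma)\asymp\rho(k,n,\gamma).
$$

Three consequences follow.

1. For $n\ge k^2$, the risk is of order $k^2/n$ if and only if $\min(n,1/\gamma)=O(k^2)$. This replaces (2) by a necessary and sufficient condition.
2. For fixed $k\ge3$, the risk is of order $n^{-1}\log\min(n,1/\gamma)$.
3. For $k^2\ge2n$, the risk is of order $\log(k^2/n)$ for every $\gamma\le1/2$. This proves the conjecture on large state spaces.

### 5.2 Nonstationary Chains

Let $\mathcal R_{\rm all}(k,n)$ be the minimax risk over all transition matrices and all initial distributions.

**Theorem 4.** *For $k\ge3$ and $n\ge k^3$,*
$$
\frac{k^3}{n}\log\Big(1+\frac n{k^3}\Big)\lesssim\mathcal R_{\rm all}(k,n)\lesssim\frac{k^3}{n}\log\Big(1+\frac n{k^2}\Big),
$$
*and $\hat p_A$ attains the upper bound. In particular, $\mathcal R_{\rm all}(k,n)\asymp k^3n^{-1}\log n$ for $n\ge k^4$.*

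Thus the stationary rate does not carry over. A periodic chain can make its informative transitions only once in about $k$ steps, and be started so that one of them falls at time $n$.

## 6 DISCUSSIONS

One aggregated predictor is rate optimal for every $k\ge3$, every sample size and every gap up to $1/2$. The history pays for the parametric part of the risk, and the recent window pays for the effect of memory. For $n\ge k^2$, Theorem 3 also holds for the squared Hellinger loss. Indeed, that loss is bounded by the divergence, and our lower bounds in this range are proved for it.

Some questions remain. We have not optimized the constants. The logarithms in Theorem 4 do not match when $n=k^{3+o(1)}$. We also do not treat the dependence on the gap for higher-order or hidden Markov chains.

## APPENDIX: PROOFS

### A.1 Proof of Proposition 1

Write $N=N_i$ and $s=s_i$, and assume $N\ge1$, since otherwise the regret is zero. Let $b_j$ be the final successor counts. Products over $j$ run over those with $b_j>0$.

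Consider the $N$ probabilities that (4) assigns to the realized successors. The $l$th new successor has numerator $l/k$. The repetitions of $j$ have numerators whose product is at least $(b_j-1)!$. The product of the denominators is at most $(s+1)\cdots(s+N)=(N+s)!/s!$.

A multinomial probability is at most one, so $\prod_jM(i,j)^{b_j}\le\prod_jb_j!/N!$. Therefore
$$
e^{\Delta_{T,i}}\le\Big(\prod_jb_j\Big)\cdot\frac{k^s}{s!}\cdot\binom{N+s}{s}.
$$
The three factors are at most $(N/s)^s$, $e^k$ and $e^s(1+N/s)^s$, respectively. Since $s\le k$, the first bound follows.

Since $s\le N$, they are also at most $e^N$, $e^N(1+k/N)^N$ and $4^N$. For the middle factor, write $k^s/s!=(k/N)^sN^s/s!$. This gives the second bound. ∎

### A.2 Proof of Proposition 2

We have $\sum_ig(x,i)=\tau$ and $1\le G_i\le\tau$. The strong Markov property at the first visit to $i$ gives $g(x,i)\le G_i$. Conditioning on the first step gives $G_i=1+\beta\sum_jM(i,j)g(j,i)$. Hence
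$$
\sum_jM(i,j)\{G_i-g(j,i)\}=G_i-\frac{G_i-1}{\beta}\le1.\tag{A.1}
$$
Split $G_i$ into the nonnegative terms $G_i-g(j,i)$ and $g(j,i)$. Then
$$
\min\{1,G_iM(i,j)\}\,G_i\le G_iM(i,j)\{G_i-g(j,i)\}+g(j,i).
$$
Summing over $j$ and using (A.1), we get $\sigma_iG_i\le G_i+\sum_jg(j,i)$. Summing over $i$ proves (5).

For $0<\sigma\le k$,
$$
\varphi(\sigma,G)\le\sigma\log\Big(1+\frac{\sigma G}{k^2}\Big)+2\sigma\log\frac k\sigma\le k\log\Big(1+\frac{\sigma G}{k^2}\Big)+k .
$$
Jensen's inequality and (5) now give (6). ∎

### A.3 Proof of Proposition 3

We first show that
$$
\sum_{a=0}^{t-1}\{M^a(i,i)-\pi_i\}\le5G_i,\qquad 1\le t\le n.\tag{A.2}
$$
If $\tau=n$, then $\beta^a\ge1/e$ for $a<n$, and the sum is at most $eG_i$.

Now let $\tau=1/\gamma$. We work in the space of mean-zero functions in $L^2(\pi)$, on which $M$ and its adjoint $M^*$ are contractions. Put $f=1_{\{i\}}-\pi_i$, so that $\langle f,w\rangle=\pi_iw(i)$ for every $w$ in this space. Define
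$$
y=(I-\beta M)^{-1}f=g(\cdot,i)-\tau\pi_i,\qquad z=(I-\beta M^*)^{-1}f .
$$
Then $\langle z,f\rangle=\langle y,f\rangle\le\pi_iG_i$. Also $\langle y,f\rangle=\langle y,(I-\beta M)y\rangle\ge\|y\|^2/\tau$, and the same holds for $z$. Thus
$$
\|y\|^2\le\tau\pi_iG_i,\qquad\|z\|^2\le\tau\pi_iG_i .
$$

Let $V=\sum_{a<t}M^a$. Since $(I-M)V=I-M^t$, Assumption 2 shows that $V$ has norm at most $2\tau$. Hence the operator
$$
(I-\beta M)V=\beta(I-M^t)+V/\tau
$$
has norm at most $4$. The left side of (A.2) equals
$$
(Vf)(i)=\beta\{y(i)-(M^ty)(i)\}+(Vy)(i)/\tau .
$$
The first term is at most $G_i$, because $g\ge0$. The second is
$$
\frac{\langle f,Vy\rangle}{\tau\pi_i}=\frac{\langle z,(I-\beta M)Vy\rangle}{\tau\pi_i}\le\frac{4\|z\|\|y\|}{\tau\pi_i}\le4G_i .
$$
This proves (A.2).

By the strong Markov property, the expected number of visits to $i$ at $m$ consecutive times is largest when the chain starts at $i$. So (A.2) gives the first assertion. It also gives
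$$
\operatorname{var}(H_i)\le2\sum_{u=1}^m\sum_{v=u}^m\pi_i\{M^{v-u}(i,i)-\pi_i\}\le10\,m\pi_iG_i.\qquad∎
$$

### A.4 Proof of Theorem 1

Write $p=M(i,\cdot)$ and $\nu=m\pi_i+5G_i$.

*The state-domain predictor.* We may assume $m\pi_i\ge G_i$, so that $\nu\le6m\pi_i$. Along the infinite path, the successors of the successive visits to $i$ are i.i.d. with law $p$. For deterministic $r\ge1$, let $q_r$ be the add-one rule based on the first $r$ of them. The binomial inequality $E(a_j+1)^{-1}\le\{(r+1)p(j)\}^{-1}$ gives
$$
E\,D(p\|q_r)\le E\sum_j\frac{p(j)^2}{q_r(j)}-1\le\frac kr .
$$
On $\mathcal E_i$, the rule (7) at state $i$ is a vector $q$ that equals $q_r$ for some power of two $r\ge m\pi_i/4$. Summing over all such $r$,
$$
E[D(p\|q)1_{\mathcal E_i}]\le\frac{8k}{m\pi_i}.
$$
Since $q$ is $\mathcal H$-measurable, the Markov property gives
$$
E[\Delta_{S,i}\mid\mathcal H]=E[N_i\mid\mathcal H]\,D(p\|q)\le6m\pi_i\,D(p\|q).
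$$
The first bound follows.

*The time-domain predictor.* Given $\mathcal H$, the expected number of window transitions from $i$ to $j$ is at most $\nu p(j)$. As $\nu\ge G_i$,
$$
E[s_i\mid\mathcal H]\le\sum_j\min\{1,\nu p(j)\}\le\frac{\nu}{G_i}\sigma_i .
$$
Proposition 1 and the concavity, monotonicity and homogeneity of $\varphi$ yield
$$
E[\Delta_{T,i}\mid\mathcal H]\le2k+\frac{2\nu}{G_i}\varphi(\sigma_i,G_i).
$$
If $m\pi_i<G_i$, then $\nu/G_i\le6$. Otherwise $\nu\le6m\pi_i$, and Chebyshev's inequality with Proposition 3 gives $P(\mathcal E_i^c)\le40G_i/(m\pi_i)$. In both cases $P(\mathcal E_i^c)\,\nu/G_i\le240$, which proves the second bound. ∎

### A.5 Proof of Theorem 2

By convexity of the divergence and stationarity,
$$
R(\hat p_A)\le\frac1m\sum_{u=m+1}^{2m}E\,D\big(M(X_u,\cdot)\,\|\,\hat p_{A,u}(\cdot\mid X_1,\dots,X_u)\big)=\frac1m\sum_iE\Delta_{A,i}.
$$
Note that $m\ge n/3$.

Suppose $n\ge k^2$. In (8), bound the minimum by $\Delta_{S,i}$ on $\mathcal E_i$ and by $\Delta_{T,i}$ on its complement. Theorem 1 and (6) give
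$$
\sum_iE\Delta_{A,i}\le51k^2+480\sum_i\varphi(\sigma_i,G_i)\lesssim k^2+k^2\log(1+\tau/k^2).
$$
Since $k^2/n\asymp\log(1+k^2/n)$ in this range, the claim follows.

Suppose $n<k^2$. By (8), the second bound of Proposition 1 and superadditivity,
$$
\sum_i\Delta_{A,i}\le\sum_i\{5N_i+\varphi(N_i,k)\}\le5m+\varphi(m,k^2).
$$
Hence $R(\hat p_A)\le5+\log(1+k^2/m)\lesssim\log(1+k^2/n)$. ∎

### A.6 Proof of Theorem 3

By Theorem 2, it suffices to bound $\mathcal R_{\rm rev}$ from below. We do so through Bayes risks.

Let $A$ be a set of $d\ge2$ states. For the unordered pairs of distinct states in $A$, draw $\theta_{ij}=\theta_{ji}$ independently from the density $30\theta^2(1-\theta)^2$ on $[0,1]$. Define a symmetric stochastic matrix by
$$
B(i,j)=\frac{2+\theta_{ij}}{4d}\quad(j\ne i),\qquad B(i,i)=1-\sum_{j\ne i}B(i,j)\ge\frac14 .
$$
Then $B=(U+K)/2$, where $U$ has all entries $1/d$ and $K$ is symmetric and stochastic. So a step of $B$ can be generated by tossing a fair coin and then drawing either uniformly or from $K$. The nontrivial eigenvalues of $B$ lie in $[-1/2,1/2]$.

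**Lemma 1.** *Let the data be independent stationary runs of $B$, of fixed lengths, with at most $t$ transitions in total. Let $I$ be uniform on $A$ and independent of $\theta$ and the data. Let $p$ be a probability vector with $p(j)=\kappa B(I,j)$ for $j\in A$, where $\kappa\in[1/2,1]$ is fixed. Then every predictor $q$ based on $I$ and the data satisfies*
$$
E\,D(p\|q)\ge E\sum_j\big(\sqrt{p(j)}-\sqrt{q(j)}\big)^2\gtrsim\frac1{1+t/d^2}.
$$

***Proof.*** The first inequality is standard. Fix $i\neq j$, and condition on $I=i$ and on all parameters other than $\theta_{ij}$. This parameter affects four entries of $B$, each with derivative $\pm1/(4d)$. One transition from a uniform state therefore has Fisher information at most
$$
\frac2d\cdot\frac{2d+4}{16d^2}\le\frac1{2d^2}.
$$
The scores of successive transitions are martingale differences, so the total information is at most $t/(2d^2)$. The prior has Fisher information $40$.

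The van Trees inequality (Gill and Levit, 1995) states that the Bayes mean squared error is at least the reciprocal of the sum of the prior information and the average information in the data. Thus every estimator satisfies
$$
E(\hat\theta_{ij}-\theta_{ij})^2\ge\{40+t/(2d^2)\}^{-1}.
$$
As a function of $\theta_{ij}$, the quantity $\sqrt{p(j)}$ has derivative at least $(96d)^{-1/2}$. Projecting $\sqrt{q(j)}$ onto the range of this function and inverting gives an estimator with
$$
\big(\sqrt{p(j)}-\sqrt{q(j)}\big)^2\ge\frac{(\hat\theta_{ij}-\theta_{ij})^2}{96d}.
$$
Summing over the $d-1$ values of $j$ completes the proof. ∎

***Step 1: an idle state.*** Following Han, Jana and Wu (2023), we attach an idle state $0$ to a symmetric chain. We let the rate of return to this state depend on the gap. Take $d=k-1$ and $a,b\in(0,1/2]$, and for $i,j\in A$ set
$$
M(0,0)=1-a,\quad M(0,j)=a/d,\quad M(i,0)=b,\quad M(i,j)=(1-b)B(i,j).
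$$
This chain is irreducible and reversible, with $\pi_0=b/(a+b)$ and $\pi$ constant on $A$. Its nontrivial eigenvalues are $1-a-b$ and $1-b$ times those of $B$. Its absolute gap is therefore at least $\min(a+b,1/2)$.

The pattern $Z_u=1\{X_u\in A\}$, $u\le n$, is a two-state Markov chain independent of $\theta$. Given $Z$, the stretches spent in $A$ are independent stationary runs of $B$.

Suppose $Z_n=1$. With conditional probability at least $1/2$, the state $X_n$ was drawn uniformly, either because it starts a run or because of the last coin. On that event it is independent of $\theta$ and the earlier data. Lemma 1 gives
$$
\text{Bayes risk}\gtrsim E\,\frac{Z_n}{1+(Z_1+\dots+Z_n)/d^2}.\tag{A.3}
$$

With $a=b=1/2$, we obtain
$$
\mathcal R_{\rm rev}\gtrsim\min(1,k^2/n).\tag{A.4}
$$

Next take $a=1/n$ and $b=1/\tau$, so that the gap is at least $\gamma$ and $\pi_0\ge1/2$. For an integer $1\le t<\tau$, the pattern of $n-t$ zeros followed by $t$ ones has probability
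$$
\pi_0(1-a)^{n-t-1}a(1-b)^{t-1}\ge\frac1{2e^2n}.
$$
Hence (A.3) gives
$$
\mathcal R_{\rm rev}\gtrsim\frac1n\int_1^\tau\frac{dt}{1+t/d^2}=\frac{d^2}{n}\log\Big(1+\frac{\tau-1}{d^2+1}\Big)\gtrsim\frac{k^2}{n}\log\Big(1+\frac\tau{k^2}\Big).\tag{A.5}
$$

***Step 2: large state spaces.*** In view of (A.4) and (A.5), it remains to prove $\mathcal R_{\rm rev}\gtrsim\log(k^2/n)$ when $k^2/n$ exceeds a large universal constant. Put
$$
w=\Big\lfloor\min\Big(\frac k2,\frac{k^2}{36n}\Big)\Big\rfloor,\qquad J=\lfloor k/w\rfloor .
$$
We may assume $w\ge12$. We have $J\ge2$ and $wJ\ge2k/3$.

Form $J$ disjoint blocks of $w$ states. Between each pair of blocks, draw an independent uniform perfect matching. The number of edges is
$$
e_0=wJ(J-1)/2\ge k^2/(9w)\ge4n .
$$
Let $K$ be the simple random walk on this $(J-1)$-regular graph, with the leftover states held fixed. Let $M=(U+K)/2$, where $U$ now has all entries $1/k$. This matrix is symmetric and irreducible, and its absolute gap is at least $1/2$.

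Reveal all the coins to the predictor. Condition on the event, of probability $1/2$, that $X_n$ was drawn uniformly. Given the data, the matchings are independent and uniform, subject to containing the edges traversed by $K$-steps. There are fewer than $n$ such edges.

Call an edge *hidden* if it was not traversed and at most $w/2$ edges of its matching were traversed. Fewer than $2n$ edges fail to be hidden, so at least $e_0/2$ are hidden. Any given pair of states is a hidden edge with posterior probability at most $2/w$.

Let $p=M(X_n,\cdot)$, let $q$ be the predictor, and let $\Gamma$ be the set of states joined to $X_n$ by a hidden edge. Then
$$
E\,p(\Gamma)\ge\frac{e_0}{2k(J-1)}=\frac{wJ}{4k}\ge\frac16,\qquad E\,q(\Gamma)\le\frac2w .
$$
The log-sum inequality gives $D(p\|q)\ge p(\Gamma)\log\{p(\Gamma)/q(\Gamma)\}-1$. By joint convexity,
$$
E\,D(p\|q)\ge\tfrac16\log(w/12)-1 .
$$
Since $w\gtrsim(k^2/n)^{1/2}$, the right side is at least a constant multiple of $\log(k^2/n)$ once $k^2/n$ is large enough. ∎

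### A.7 Proof of Theorem 4

*Upper bound.* Let $\lambda_u(x)\ge0$ be the expected divergence of $\hat p_{A,u}$ from $M(X_u,\cdot)$ when $X_1=x$. By convexity and the Markov property,
$$
R(\hat p_A)\le\frac1m\sum_{u=m+1}^{2m}\sum_xP(X_{n-u+1}=x)\lambda_u(x)\le\frac1m\sum_xE\Big[\sum_i\Delta_{A,i}\Bigm|X_1=x\Big].
$$
Inequality (8) and Proposition 1 use neither assumption, and they give
$$
\sum_i\Delta_{A,i}\le\sum_i\{3k+2\varphi(k,N_i)\}\le3k^2+2k^2\log(1+m/k^2).
$$
Summing over the $k$ values of $x$ proves the upper bound.

*Lower bound.* For $k<12$, use Theorem 3 with $\gamma=0$. For $k\ge12$, let $d=\lfloor k/4\rfloor\geq 3$. We use cycles to concentrate arrival times, as Norris, Peres and Zhai (2017) do for hitting probabilities.

The chain has two loops, each traversed in $d$ steps.

* The *active* loop starts at a uniform state of a set $A$ of size $d$. It moves by $B$ to a disjoint copy of $A$, follows a fixed path through $d-2$ further states, and returns to a fresh uniform state of $A$.
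* The *waiting* loop is a cycle of $d$ states. From its last state, the chain enters $A$ uniformly with probability $a$, and otherwise starts the cycle again.

These loops use $4d-2\le k$ states. The remaining states are absorbing and are never visited.

Start the chain in the waiting loop, at the position for which the possible entry times into $A$ are $n,n-d,n-2d,\dots$. There are $r=\lceil(n-1)/d\rceil\asymp n/k$ such times in $[2,n]$. Take $a=1/r$.

For each $0\le t<r$, the chain enters $A$ at time $n-td$ with probability at least $1/(er)$, independently of $\theta$. On this event the data contain $t$ independent transitions of $B$ from uniform states. The state $X_n$ is uniform on $A$ and independent of them and of $\theta$. Lemma 1 with $\kappa=1$, applied to the copy of $A$, gives
$$
\mathcal R_{\rm all}(k,n)\gtrsim\frac1r\sum_{t=0}^{r-1}\frac1{1+t/d^2}\ge\frac{d^2}r\log\Big(1+\frac r{d^2}\Big)\gtrsim\frac{k^3}n\log\Big(1+\frac n{k^3}\Big).\qquad∎
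$$
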